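# No analysis of a single spectrum can beat the noise in the spectral form factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short periodic orbits are predicted to change the spectral form factor near the Heisenberg time by a signal of height and width $\delta\ll1$. Prange argued that time averaging recovers this signal from $N$ levels only if $N\delta^3\gg1$, and left open whether a better analysis could succeed. We prove, within random matrix theory, that none can. We treat the circular orthogonal and unitary ensembles, the latter with short orbits built in. For each we construct a twin ensemble in which a prescribed signal is added or removed, and find the least error with which any procedure, using all the levels, can tell the two apart. The error tends to $\Phi(-\sigma/2)$, where $\Phi$ is the normal distribution function and $\sigma^2\propto N\delta^3$ is explicit. A weighted time average attains it. At the scaling of chaotic billiards, of order $\sqrt N$ independent spectra are necessary and sufficient. The proof rests on a joint exponential law for the form factor at $o(N)$ consecutive times, valid into the large deviation regime.

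---

Semiclassical theories [1] predict how the form factor of a chaotic system approaches the random matrix result $k_R(t)$, where $t$ is measured in units of the Heisenberg time. In these theories each short periodic orbit leaves a small echo near $t=1$. Prange [2] asked whether the echo can be seen in one spectrum. From a random walk picture he concluded that the form factor is exponentially distributed, and that with $N$ levels a smoothing over a time $\tau$ leaves noise of size $1/\sqrt{N\tau}$. A signal of height and width $\delta=N^{-\eta}$ then survives only if $\eta<1/3$, whereas chaotic billiards have at best $\eta=1/2$.

That estimate concerns one statistic. A spectrum holds much more information, in its spacings and higher correlations, and it remained open whether the check is impossible in principle. The **main result** of this paper is that, in the random matrix description, *no function of the levels detects the signal better, asymptotically, than a weighted time average of the form factor*. We obtain the optimal error probability below, at and above the threshold, with sharp constants. For $\eta>1/3$, an ensemble with the echo has an indistinguishable twin whose form factor near $t=1$ is exactly $k_R$.

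Much has been learned about the noise since Ref. [2]. Kunz derived the exponential distribution, Haake, Sommers and Weber found the covariances, and Altland *et al.* recently settled the $1/N$ correction to the second moment [3]. There are rigorous results for Wigner matrices at $t\ll1$, and for a growing number of the lowest traces of a unitary matrix [4]. Closest to our noise law is the central limit theorem of Aguirre, Soshnikov and Sumpter [5], which at $t\sim1$ covers smooth time averages of fixed width in the unitary class. Closest to our optimality statement are Mastrilli's minimax rates for estimating a structure factor [6], which refer to the worst case in a smoothness class of point processes. To bound all procedures in a given ensemble we shall need exponential moments, jointly at very many times near $t=1$.

We work with $N$ eigenphases $\theta_j$, and put $z_j=e^{i\theta_j}$. The form factor of one spectrum at time $t=n/N$ is

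$$k_n=|T_n|^2/N,\qquad T_n=\sum_j z_j^n. \tag{1}$$

Fix $t_0>0$, put $K=k_R(t_0)$, and consider the band of times

$$I=\{n:|n-t_0N|\le M\},\qquad 1\le M\le \tfrac12\min(t_0,1)N,\qquad \varepsilon=M/N. \tag{2}$$

We write $\int$ for $\int_0^{2\pi}d\theta/2\pi$. The norm $\|\cdot\|_p$ is the $L^p$ norm of a function or the Schatten norm of an operator, and $\|\cdot\|$ is the operator norm. For vectors, $|c|$ is the Euclidean norm, $|c|_\infty$ is the maximum norm, and the dot product is bilinear. Constants $C$ and $c_*$, and those in $O(\cdot)$, depend only on $t_0$.

The reference ensemble $P$, with average $\langle\cdot\rangle$ and mean level density $\rho$ normalized by $\int\rho=N$, is either of the following.

- *Orthogonal case.* The density is proportional to $\prod_{i<j}|z_i-z_j|$, with $N$ even. Here $\rho=N$.

- *Unitary case, with short orbits.* The density is proportional to
$$\prod_{i<j}|z_i-z_j|^2\prod_j|\zeta(z_j)|^{-2}, \tag{3}$$
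where $\zeta$ is a polynomial of degree at most $N$ with no zeros in $|z|\le1$. Here $k_R(t)=\min(t,1)$ and $\rho=N-2\,\mathrm{Re}(z\zeta'/\zeta)$. We require
$$|\rho-N|\le M,\qquad |\langle T_n\rangle|^2\le M\quad(n\in I). \tag{4}$$

The choice $\zeta=1$ is the circular unitary ensemble. The choice $\zeta=\prod_p(1-a_pz^{n_p})$ gives $\rho=N+2\,\mathrm{Re}\sum_p\sum_{j\ge1}n_pa_p^jz^{jn_p}$, which is a Gutzwiller sum over orbits of period $n_p$ and their repetitions. Condition (4) says that the orbits are short. The idea of building orbits into an ensemble is due to Prange and to Bogomolny and Keating [7].

Now define, for a vector $c=(c_n)_{n\in I}$,

$$y_n=\frac{k_n-\langle k_n\rangle}{K},\qquad \Lambda(c)=\ln\langle e^{c\cdot y}\rangle,\qquad \Lambda_0(c)=-\sum_{n\in I}[c_n+\ln(1-c_n)]. \tag{5}$$

If the $k_n$ were independent exponential variables of mean $K$, then $\Lambda$ would equal $\Lambda_0$. Our noise law is that *there are $c_*>0$ and $C$ such that, for every real $c$ with $|c|_\infty\le c_*$,*

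$$|\Lambda(c)-\Lambda_0(c)|\le C\,\varepsilon\ln(1/\varepsilon)\,|c|^2. \tag{6}$$

Since $\Lambda_0$ is of order $|c|^2$, the relative error is small whenever $M\ll N$, however small or large $|c|$ may be. The factor $\varepsilon$ cannot be improved, because for $\zeta=1$ and $n,n'\ge N$ the covariance of $k_n$ and $k_{n'}$ is $\delta_{nn'}-(N-|n-n'|)_+/N^2$ [5].

To prove Eq. (6) we linearize the exponent with a Gaussian field and write the average over levels as a determinant. We bound that determinant for all complex fields, and then integrate over the field. This gives an upper bound for complex $c$, from which the lower bound follows by analyticity.

We begin with the second moments. Let $e_\alpha$ run over the functions $\sqrt2\cos n\theta$ and $\sqrt2\sin n\theta$ with $n\in I$. Put $X_\alpha=(KN)^{-1/2}\sum_je_\alpha(\theta_j)$. The mean $\mu$ and covariance matrix $\Sigma$ of $X$ satisfy

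$$\mu_\alpha^2\le C\varepsilon,\qquad \|\Sigma-1\|\le C\varepsilon. \tag{7}$$

In the orthogonal case, rotation invariance makes $\mu$ zero and $\Sigma$ diagonal. Equation (7) then follows from the standard formula $\langle k_n\rangle=k_R(n/N)+O(1/N)$ [8], since $k_R$ is Lipschitz.

In the unitary case the bound on $\mu$ is part of Eq. (4). Let $D=-i\,d/d\theta$, and let $\mathcal H$ be the closed span of $1,z,z^2,\dots$. The function $B=z^N\bar\zeta/\zeta$ is a Blaschke product, with $DB=\rho B$. The levels are determinantal. Their kernel is the projection $\Pi$ onto the span of $z^j/\zeta$, $0\le j<N$, which is the space $\mathcal H\ominus B\mathcal H$. The covariance of $\sum f(z_j)$ and $\sum g(z_j)$ is $\mathrm{Tr}(\Pi fg\Pi-\Pi f\Pi g\Pi)$.

Take $f$ in the span of $z^n$, $n\in I$. Multiplication by $f$ preserves both $\mathcal H$ and $B\mathcal H$, so the covariance vanishes for $g=f$. For the same reason $\|\Pi f\Pi\|_2^2=\sum_{j\ge0}\|\Pi(z^jf)\|_2^2$. The $j$th term is the squared norm of the negative frequency part of $\bar Bz^jf$. With subscripts denoting Fourier coefficients, this gives

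$$\mathrm{Var}\sum_jf(z_j)=\int|f|^2\rho-\sum_l(-l)_+\,|(\bar Bf)_l|^2. \tag{8}$$

Put $l_0=(t_0-1)N$. Then

$$\sum_l(l-l_0)^2|(\bar Bf)_l|^2=\|(D-\rho-l_0)f\|_2^2\le4M^2\|f\|_2^2.$$

By the Cauchy–Schwarz inequality, the right side of Eq. (8) is within $3M\|f\|_2^2$ of $KN\|f\|_2^2$. This proves Eq. (7).

Next we need the determinant. For a complex vector $\xi$ put $\phi=(KN)^{-1/2}\sum_\alpha\xi_\alpha e_\alpha$, so that $\xi\cdot X=\sum_j\phi(\theta_j)$. Let $\nu=1$ in the unitary case and $\nu=2$ in the orthogonal case. We claim that

$$\langle e^{\xi\cdot X}\rangle^\nu=\mathcal D(e^{\nu\phi}-1,\ \phi'/N),\qquad \mathcal D(u,v)=e^{\int u\rho}\,{\det}_2(1+u\Pi+vG), \tag{9}$$

for a suitable bounded operator $G$. Here $\det_2(1+A)=\det[(1+A)e^{-A}]$ is the regularized determinant. It depends only on the nonzero eigenvalues of $A$, and obeys the product rule [9]

$${\det}_2[(1+A)(1+A')]={\det}_2(1+A)\,{\det}_2(1+A')\,e^{-\mathrm{Tr}AA'}.$$

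In the unitary case Eq. (9) is the usual determinantal formula, with $G=0$.

In the orthogonal case let $D$ act on antiperiodic functions. Let $\Pi$ project onto the half-integer frequencies $|l|<N/2$, and put $G=iND^{-1}(1-\Pi)$. The kernel of $D^{-1}$ is a multiple of $\mathrm{sgn}(\theta-\theta')$. The square of de Bruijn's Pfaffian formula [10], normalized at $\phi=0$, therefore reads

$$\langle e^{\xi\cdot X}\rangle^2=\det\mathcal W,\qquad \mathcal W=De^\phi D^{-1}e^\phi\,\Pi+1-\Pi.$$

Let $\mathcal V=e^\phi De^{-\phi}D^{-1}=1+i\phi'D^{-1}$. This operator remains invertible when $\phi$ is multiplied by any complex number. Hence $\phi'D^{-1}$ has no nonzero eigenvalue, and $\det_2\mathcal V=1$. Direct multiplication gives

$$\mathcal V\mathcal W=1+(e^{2\phi}-1)\Pi+(\phi'/N)G,\qquad \mathrm{Tr}\,\mathcal V(\mathcal W-1)=N\int(e^{2\phi}-1).$$

The product rule now yields Eq. (9).

From here on the two cases are treated together. If $A$ is $\Pi$ or $G$, then $\|A\|\le2$, and the integral of $|A(\theta,\theta')|^2$ over either variable is at most $4N$. For $A,A'\in\{\Pi,G\}$ and conjugate exponents $p,p'$, it follows that

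$$\|fA\|_2^2,\ \|Af\|_2^2\le4N\|f\|_2^2,\qquad \|fA\|_4^4\le16N\|f\|_4^4,\qquad |\mathrm{Tr}\,fAgA'|\le4N\|f\|_p\|g\|_{p'}. \tag{10}$$

The middle bound uses $\|fA\|_4^2=\|A^*|f|^2A\|_2$. The last is Hölder's inequality with the weight $|A(\theta,\theta')A'(\theta',\theta)|$.

We also use Szegő's inequality [11]. For real Lipschitz $V$, the $N\times N$ Toeplitz determinant of $e^V$ is at most $\exp(NV_0+\sum_{j\ge1}j|V_j|^2)$. Equality holds for $e^V=|\zeta|^{-2}$, and for that $V$ one has $jV_j=\rho_j$ when $j\ge1$. Applying the inequality to $V+f$ and dividing gives

$$\ln\det(\Pi e^f\Pi)\le\int f\rho+\tfrac12\|f\|_2\|f'\|_2 \tag{11}$$

for real Lipschitz $f$, the determinant being taken on the range of $\Pi$. The case $\zeta=1$ covers the orthogonal $\Pi$.

We can now bound the departure of $X$ from a Gaussian vector. Define

$$Z(\xi)=\langle e^{\xi\cdot X}\rangle\,e^{-\xi\cdot\mu-\frac12\xi\cdot\Sigma\xi},\qquad F(\xi)=N\int\min(r^4,r^2),\qquad r^2=|\nu\phi|^2+|\phi'/N|^2. \tag{12}$$

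We shall show that *there is an odd real function $U$ such that, for all complex $\xi$ and $\xi'$,*

$$\ln|Z(\xi)|\le U(\xi)+CF(\xi), \tag{13}$$

$$\big|\sqrt{F(\xi)}-\sqrt{F(\xi')}\big|\le C|\xi-\xi'|,\qquad |U(\xi)-U(\xi')|\le C|\xi-\xi'|\big(\sqrt{F(\xi)}+\sqrt{F(\xi')}\big). \tag{14}$$

The remainder $F$ is quartic where the field is weak, which makes it small. It is only quadratic where the field is strong, which makes it integrable against a Gaussian.

To see this, let $\psi$ and $\chi$ be the pointwise projections of $\nu\phi$ and $\phi'/N$ onto the complex disc of radius $1/8$. They differ from the original fields only on $\Omega=\{r>1/8\}$, and there by at most $r$. By the definition of $F$,

$$N\int(|\psi|^4+|\chi|^4)\le2F,\qquad N\int_\Omega r^p\le CF\quad(0\le p\le2). \tag{15}$$

Put $H=(e^\psi-1)\Pi+\chi G$ and $L=\psi\Pi+\chi G$. Since $\|H\|<1/2$, the logarithm of $\mathcal D_0=\mathcal D(e^\psi-1,\chi)$ can be expanded:

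$$\ln\mathcal D_0=\int(e^\psi-1)\rho-\tfrac12\mathrm{Tr}H^2+\tfrac13\mathrm{Tr}H^3+O(\|H\|_4^4)=\gamma_2+\gamma_3+O(F), \tag{16}$$

where

$$\gamma_2=\int(\psi+\tfrac12\psi^2)\rho-\tfrac12\mathrm{Tr}L^2,\qquad \gamma_3=\tfrac16\int\psi^3\rho-\tfrac12\mathrm{Tr}\,L\psi^2\Pi+\tfrac13\mathrm{Tr}L^3.$$

Indeed, by Eqs. (10) and (15), each of $\|H\|_4^4$, $\|L\|_4^4$ and $\|H-L\|_2^2$ is $O(F)$. By Hölder's inequality so is $\mathrm{Tr}H^3-\mathrm{Tr}L^3$. The remaining trace is $\mathrm{Tr}\,L(e^\psi-1-\psi-\frac12\psi^2)\Pi$, which is $O(F)$ by Eq. (10) with exponents $4$ and $4/3$.

Now restore the untruncated fields in $\gamma_2$. By Eq. (10), the change is at most

$$CN\Big[\|r1_\Omega\|_1+\|r1_\Omega\|_2^2+(\|\psi\|_4+\|\chi\|_4)\|r1_\Omega\|_{4/3}\Big].$$

This is $O(F)$ by Eq. (15) and the inequality $xy\le x^4+y^{4/3}$. With the untruncated fields, $\gamma_2$ is the second order Taylor polynomial of $\nu\ln\langle e^{\xi\cdot X}\rangle$, namely $\nu(\xi\cdot\mu+\frac12\xi\cdot\Sigma\xi)$. We set $U=\mathrm{Re}\,\gamma_3/\nu$, which is odd in $\xi$.

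It remains to show that the full determinant $\mathcal D$ in Eq. (9) satisfies $|\mathcal D/\mathcal D_0|\le e^{CF}$. We use an inequality of the Seiler–Simon type [9]. If $A_1$ has finite rank and singular values $s_j(A_1)$, and $A_2$ is Hilbert–Schmidt, then

$$\big|{\det}_2(1+A_1+A_2)\,e^{\mathrm{Tr}A_1}\big|\le e^{\frac12\|A_2\|_2^2}\prod_j\big[1+\sqrt e\,s_j(A_1)\big]. \tag{17}$$

By continuity it suffices to check this for matrices, with $1+A_2$ invertible. Expand

$$\det(1+A_1+A_2)=\sum_j\mathrm{Tr}\big[\det(1+A_2)\wedge^j(1+A_2)^{-1}\,\wedge^jA_1\big].$$

The operator multiplying $\wedge^jA_1$ has norm equal to the product of the singular values of $1+A_2$ with the $j$ smallest omitted. Using $s\le e^{(s^2-1)/2}$, this product is at most $\exp(\frac j2+\mathrm{Re\,Tr}A_2+\frac12\|A_2\|_2^2)$. Summation over $j$ gives Eq. (17).

Put $u=e^{\nu\phi}-e^\psi$ and $v=\phi'/N-\chi$, both supported on $\Omega$. Let $R=(1+H)^{-1}$, $A_1=u\Pi R1_\Omega$ and $A_2=vGR1_\Omega$. The product rule and cyclicity give

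$$\mathcal D/\mathcal D_0={\det}_2(1+A_1+A_2)\,e^{\mathrm{Tr}A_1}\,e^{-\mathrm{Tr}\,vGRH1_\Omega}. \tag{18}$$

By Eqs. (10) and (15), $\|vG\|_2^2$, $\|\Pi1_\Omega\|_2^2$ and $\|H1_\Omega\|_2^2$ are $O(F)$. Since $\|R\|\le2$ and $R=1-RH$, the same is true of $\|A_2\|_2^2$, of $\|\Pi R1_\Omega\|_2^2$, and of the last trace in Eq. (18). Horn's inequality for the singular values of a product [9], together with $(1+xy)^2\le(1+x^2)(1+y^2)$, gives

$$\prod_j\big[1+\sqrt e\,s_j(A_1)\big]\le\prod_j\big[1+\sqrt e\,s_j(u\Pi)\,s_j(\Pi R1_\Omega)\big]\le\det(1+\Pi|u|^2\Pi)^{1/2}e^{CF}.$$

Let $\omega=(|\nu\phi|-1/8)_+$. Then $|u|\le2(e^\omega-1)$, so $1+|u|^2\le e^{4\omega}$. Also $\omega\le r1_\Omega$ and $|\omega'|\le2Nr1_\Omega$ almost everywhere. Equation (11) with $f=4\omega$ therefore bounds the last determinant by $e^{CF}$. This proves Eq. (13).

For Eq. (14), note that $\xi\mapsto\sqrt N(\nu\phi,\phi'/N)$ is a linear map into $L^2$ of norm at most $C$. The function $\min(r^2,r)$ is Lipschitz, which gives the first bound. Each term of $\gamma_3$ is trilinear in its fields. By Eq. (10) and Hölder's inequality it is at most $CN\|f_1\|_2\|f_2\|_4\|f_3\|_4$, whichever of the three fields is called $f_1$. Changing one field at a time, and using that the truncation is Lipschitz, gives the second bound.

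We turn to the Gaussian integration. Let $c$ be *complex*, with $|c|_\infty\le6c_*$. Let $\hat c$ be the diagonal matrix with entry $c_n$ for both functions $e_\alpha$ of frequency $n$. Then $\sum c_nk_n/K=\frac12X\cdot\hat cX$. Choose any diagonal square root of $\hat c$, and put

$$\Theta=1-\hat c^{1/2}\Sigma\hat c^{1/2},\qquad \Gamma=\hat c^{1/2}\Theta^{-1/2},\qquad \xi_0=(1-\hat c\Sigma)^{-1}\hat c\mu.$$

We take $c_*$ so small that $6c_*\max(1,\|\Sigma\|)\le1/4$, and define functions of $\Theta$ by power series. With $\mathbb E$ the average over a real standard Gaussian vector $g$,

$$\langle e^{\frac12X\cdot\hat cX}\rangle=Z_G\;\mathbb E\,Z(\Gamma g+\xi_0),\qquad Z_G=\det(\Theta^{-1/2})\,e^{\frac12\mu\cdot\xi_0}. \tag{19}$$

This is the identity $e^{\frac12X\cdot\hat cX}=\mathbb E\,e^{g\cdot\hat c^{1/2}X}$ after the substitution $g\to\Theta^{-1/2}g+\Theta^{-1}\hat c^{1/2}\mu$. The complex substitution is legitimate, because for each spectrum the integral is Gaussian and $\mathrm{Re}\,\Theta^{-1}>0$.

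By Eq. (7), $|\hat c\mu|^2$ and $|\xi_0|^2$ are $O(\varepsilon|c|^2)$. So is $\mu\cdot\xi_0-\mu\cdot\hat c\mu=\hat c\mu\cdot\Sigma\xi_0$. For $j\ge2$, replacing one factor $\Sigma$ at a time gives

$$|\mathrm{Tr}(\hat c\Sigma)^j-\mathrm{Tr}\,\hat c^j|\le Cj\,4^{-j}\varepsilon|c|^2.$$

The part of $\ln Z_G$ linear in $c$ is the mean of $\frac12X\cdot\hat cX$. Consequently

$$\ln Z_G=\sum_n c_n\langle k_n\rangle/K+\Lambda_0(c)+O(\varepsilon|c|^2). \tag{20}$$

Equations (13) and (14) bound the other factor in Eq. (19):

$$\ln|Z(\Gamma g+\xi_0)|\le U+C_1F+C|\xi_0|^2,$$

where $U$ and $F$ are now evaluated at $\Gamma g$. Oddness gives $\mathbb EU=0$. At each $\theta$ the two fields are centered Gaussians with mean square at most $C\sum|c_n|/N$. Hence

$$\mathbb EF\le N\int\mathbb E\,r^4\le\frac CN\Big(\sum_n|c_n|\Big)^2\le C\varepsilon|c|^2.$$

By Eq. (14), the gradients with respect to $g$ obey $|\nabla U|^2,|\nabla F|^2\le Cc_*F$ almost everywhere. We decrease $c_*$ until

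$$F\le|g|^2/8,\qquad |\nabla F|^2\le F/2,\qquad |\nabla(U+C_1F)|^2\le F.$$

The inequality of Bobkov and Götze [12] states that $\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{|\nabla f|^2}$ for integrable, locally Lipschitz $f$. With $f=F$ it gives $\mathbb Ee^F\le e^{\mathbb EF}(\mathbb Ee^F)^{1/2}$. Since $\mathbb Ee^F$ is finite, it is at most $e^{2\mathbb EF}$. With $f=U+C_1F$ the same inequality gives $\mathbb Ee^{U+C_1F}\le e^{(C_1+2)\mathbb EF}$. Together with Eqs. (19) and (20), this shows that

$$\big|\langle e^{c\cdot y}\rangle\,e^{-\Lambda_0(c)}\big|\le e^{C\varepsilon|c|^2}\qquad(c\text{ complex},\ |c|_\infty\le6c_*). \tag{21}$$

For real $c$, Eq. (21) contains the upper half of Eq. (6). For the lower half we use the minimum modulus theorem [13]. Suppose $f$ is analytic in $|z|\le2e$, with $f(0)=1$ and $|f|\le e^a$, and let $0<d<1$. Then $\ln|f(z)|\ge-a[2+\ln(3e/2d)]$ throughout $|z|\le1$, except in discs whose radii sum to at most $4d$.

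Take $c$ real with $|c|_\infty\le c_*$, and apply this to $f(z)=\langle e^{zc\cdot y}\rangle e^{-\Lambda_0(zc)}$ with $d=\varepsilon/10$. The discs cannot cover the interval $[1-\varepsilon,1)$. So for some $0<x\le\varepsilon$,

$$\Lambda((1-x)c)\ge\Lambda_0((1-x)c)-C\varepsilon\ln(1/\varepsilon)|c|^2.$$

Convexity gives $\Lambda(c)\ge2\Lambda((1-x)c)-\Lambda((1-2x)c)$. We bound the last term by Eq. (21). The corresponding combination of values of $\Lambda_0$ equals $\Lambda_0(c)+O(x^2|c|^2)$. This completes the proof of Eq. (6).

From now on let $N\to\infty$ and $\varepsilon\to0$. With one nonzero $c_n$, Eq. (6) recovers the exponential distribution. With equal $c_n$ and $|I|\to\infty$, it shows that the average of $y_n$ over the band is asymptotically normal with variance $1/|I|$. By the Gärtner–Ellis theorem [14], this average exceeds a sufficiently small fixed $x>0$ with probability $\exp\{-|I|[x-\ln(1+x)+o(1)]\}$. For weak signals we need the consequence

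$$\Lambda(c)=\tfrac12|c|^2\,[1+o(1)]\qquad\text{whenever }|c|_\infty\to0. \tag{22}$$

We now ask what an arbitrary analysis can do. A *signal* is a change $Kb_n$ in the mean form factor on $I$, with $b\ne0$ and $|b|_\infty\to0$. Its *strength* is $\sigma=|b|$. One could produce such a change by admixing rare and very atypical spectra, which would make it invisible for a trivial reason. We instead use Balian's maximum entropy prescription [15], and define the *twin* of $P$ by

$$dQ=e^{c\cdot y-\Lambda(c)}\,dP,\qquad\text{so that}\qquad \langle k_n\rangle_Q=\langle k_n\rangle+K\,\partial_n\Lambda(c). \tag{23}$$

This is the same gas of levels with an additional weak, translation invariant pair interaction. The vector $c$ is chosen as follows.

*If $\sigma^2\varepsilon\ln(1/\varepsilon)\to0$, in particular if $\sigma$ is bounded, then for large $N$ one can choose $c$ so that $Q$ has exactly the prescribed form factor at every $n\in I$.* To see this, note that $\Lambda_0(c)-b\cdot c$ is least at $c_n=b_n/(1+b_n)$. Take a ball about this point of radius $\varrho=C_2\sigma\sqrt{\varepsilon\ln(1/\varepsilon)}$. Throughout the ball, $|c|_\infty\to0$ and $|c-b|=o(\sigma)$. On its boundary the function exceeds its minimum by at least $\varrho^2/4$. For large $C_2$ this is more than twice the error in Eq. (6). Hence $\Lambda(c)-b\cdot c$ has an interior minimum, where $\nabla\Lambda(c)=b$.

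This $Q$ is the closest ensemble to $P$ that carries the signal. Indeed, any $Q'$ with the same form factor on $I$ has relative entropy $\mathrm{KL}(Q'\|P)=\mathrm{KL}(Q'\|Q)+c\cdot b-\Lambda(c)$. The least possible value is therefore $\frac12\sigma^2[1+o(1)]$.

*For stronger signals we take $c=b$, and $Q$ carries the signal to leading order*, in the sense that

$$\frac1{|I|}\sum_{n\in I}|\partial_n\Lambda(b)-b_n|=o\big(\sigma/\sqrt{|I|}\big).$$

Here $\sigma/\sqrt{|I|}$ is the root mean square of $b_n$. For the proof, let $u_n=\pm\sigma/\sqrt{|I|}$, with the sign of $\partial_n\Lambda(b)-b_n$. For each fixed $x>0$, convexity and Eq. (22) give

$$u\cdot\nabla\Lambda(b)\le\frac{\Lambda(b+xu)-\Lambda(b)}{x}=u\cdot b+\sigma^2[x/2+o(1)].$$

The claim follows because $x$ is arbitrary.

Suppose that an observer receives $S\ge1$ independent spectra, all from $P$ or all from $Q$ with equal probability. The observer knows both ensembles and every level exactly, and may use any decision rule. Let $\mathcal E$ be the least possible probability of a wrong decision, and put $\lambda=\sigma\sqrt S$. The number $S$ may depend on $N$. The precise form of our main result is

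$$\begin{aligned}\mathcal E&=\Phi(-\lambda/2)+o(1)&&\text{if $\lambda$ is bounded},\\ \ln\mathcal E&=-\tfrac18\lambda^2\,[1+o(1)]&&\text{if }\lambda\to\infty.\end{aligned} \tag{24}$$

*Both limits are attained by summing the weighted time average $b\cdot y$ over the spectra, and choosing $Q$ when the sum exceeds $\lambda^2/2$. If $\lambda\to0$, the probabilities of any event under the two hypotheses differ by at most $[\frac12+o(1)]\lambda$.*

To prove this, let $Y_b$ and $Y_c$ be the sums of $b\cdot y$ and $c\cdot y$ over the spectra. By Eq. (23), the log likelihood ratio of the *complete* data is $Y_c-S\Lambda(c)$. By the Neyman–Pearson lemma, an optimal rule compares $Y_c$ with $S\Lambda(c)=\lambda^2[\frac12+o(1)]$. For both choices of $c$ we have $|c|_\infty\to0$ and $|c-b|=o(\sigma)$. Thus Eq. (22) gives, for $Y=Y_b$ or $Y_c$ and every fixed real $x$,

$$\ln\langle e^{xY}\rangle_P=\lambda^2\big[\tfrac12x^2+o(1)\big],\qquad \ln\langle e^{xY}\rangle_Q=\lambda^2\big[x+\tfrac12x^2+o(1)\big]. \tag{25}$$

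If $\lambda$ has a finite positive limit, $Y$ is asymptotically normal with variance $\lambda^2$. Its mean is $0$ under $P$ and $\lambda^2$ under $Q$, so both rules have error $\Phi(-\lambda/2)+o(1)$.

If $\lambda\to0$, the variance of the likelihood ratio under $P$ is $e^{S[\Lambda(2c)-2\Lambda(c)]}-1=\lambda^2[1+o(1)]$. The total variation distance is at most half its square root, and every rule has error tending to $1/2$. Passing to subsequences now covers all bounded $\lambda$.

If $\lambda\to\infty$, the Gärtner–Ellis theorem applies to $Y/\lambda^2$ at speed $\lambda^2$. The rate functions are $x^2/2$ under $P$ and $(x-1)^2/2$ under $Q$. Both equal $1/8$ at the threshold $x=1/2$. This completes the proof of Eq. (24).

We apply the result to the echo of the short orbits. Take the ensemble (3) with $t_0=1$, and let $b_n=k_R(n/N)-\langle k_n\rangle$. The twin is then the ensemble with the echo *removed*. Setting $f=z^n$ in Eq. (8), and using $\sum_l l|B_l|^2=\int\rho=N$, gives the exact formula

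$$\langle k_n\rangle=\frac1N\Big[\sum_l|B_l|^2\min(n,l)+|\langle T_n\rangle|^2\Big]. \tag{26}$$

The weights $|B_l|^2$ form a probability distribution with mean $N$ and variance $\int(\rho-N)^2$. The orbits thus round off the corner of $k_R$ at $t=1$.

Suppose that Eq. (4) holds with $m=\delta N$ on the right sides, where $1\le m\le M$. The sum in Eq. (26) falls short of $\min(n,N)$ by the weighted mean of $(n-l)_+$ if $n\le N$, and of $(l-n)_+$ if $n\ge N$. Either is at most $\min(m,m^2/|n-N|)$. Parseval's identity also gives $\sum_I|\langle T_n\rangle|^4\le m^3$. Therefore, *whatever the orbits are*,

$$|b|_\infty\le2\delta,\qquad \sigma^2\le CN\delta^3. \tag{27}$$

If $N\delta^3\to0$, the twin has form factor exactly $k_R$ throughout $I$, and its total variation distance from $P$ tends to zero. Any feature that a spectrum from $P$ shows with high probability, including the short orbit peaks, is then shown by a spectrum from $Q$ as well.

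A single orbit shows that Eq. (27) is sharp. Let $\zeta=1-az^m$, with $q=|a|^2$ fixed in $(0,1)$. Let $\delta=m/N$ be of order $N^{-\eta}$, where $0<\eta<1$, and take $M=m\ln^2N$. Then Eq. (4) holds for large $N$, and on $I$ the means $\langle T_n\rangle$ are smaller than any power of $1/N$. The nonzero weights are

$$|B_{N-m}|^2=q,\qquad |B_{N+jm}|^2=(1-q)^2q^j\quad(j\ge0).$$

Apart from the negligible means, Eq. (26) gives $b_n=\delta\,h((n-N)/m)$. The function $h$ is linear between consecutive integers, with $h(j)=0$ for $j<0$ and $h(j)=q^{j+1}$ for $j\ge0$. Integrating $h^2$ over the line, we find

$$\sigma^2=\frac{q^2(2+q)}{3(1-q^2)}\,N\delta^3\,[1+o(1)]. \tag{28}$$

With one spectrum, the least error therefore tends to $0$ for $\eta<1/3$ and to $1/2$ for $\eta>1/3$. At $\eta=1/3$, Eqs. (24) and (28) give the whole crossover.

Chaotic billiards correspond to $\eta=1/2$ when all levels up to the energy of interest are used [2]. The best analysis of one spectrum then improves on a coin toss by an amount at most of order $N^{-1/4}$. An actual ensemble is needed, and we can give its size. To reach a fixed error probability $\mathcal E_0<1/2$, the necessary and sufficient number of independent spectra is

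$$S=\frac{4\,[\Phi^{-1}(\mathcal E_0)]^2}{\sigma^2}\,[1+o(1)]\ \propto\ \sqrt N. \tag{29}$$

Other systems can be classified in the same way, taking the size of the signal as input. The estimates of Ref. [2] are $\eta=1/4$ for billiards with nonisolated orbits, and a logarithmically small $\delta$ for the Riemann zeros. Signals of these sizes are visible, with the error exponent in Eq. (24). More generally, a signal of fixed shape, width $\delta$ and height $\delta^\kappa$ has its threshold at $\eta=1/(2\kappa+1)$. With time reversal symmetry, $k_R$ first jumps at $t=1$ in its third derivative. A rounding of that singularity on the scale $\delta$ has $\kappa=3$, and can be reliably detected in one spectrum only if $\eta<1/7$. Our proof does not cover the symplectic class, where $k_R$ diverges at $t=1$.

We conclude that the exponent $1/3$ of Ref. [2] limits every method of analysis, and that time averaging already reaches the limit. The conclusion concerns random matrix ensembles. We have not proved that any individual billiard is described by one. Nor does the result prevent one from measuring the short orbits and *computing* the echo from Eq. (26), but that calculation assumes the theory which was to be tested. When $N\delta^3\to0$, the same levels are equally compatible with an ensemble that has no echo.

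---

[1] O. Agam, B. L. Altshuler and A. V. Andreev, Phys. Rev. Lett. **75**, 4389 (1995); E. B. Bogomolny and J. P. Keating, Phys. Rev. Lett. **77**, 1472 (1996).

[2] R. E. Prange, Phys. Rev. Lett. **78**, 2280 (1997), arXiv:chao-dyn/9606010.

[3] H. Kunz, J. Phys. A **32**, 2171 (1999); F. Haake, H.-J. Sommers and J. Weber, J. Phys. A **32**, 6903 (1999); A. Altland, F. Divi, T. Micklitz, S. Pappalardi and M. Rezaei, arXiv:2503.21386.

[4] G. Cipolloni, L. Erdős and D. Schröder, arXiv:2109.06712; K. Johansson and G. Lambert, Ann. Probab. **49**, 2961 (2021).

[5] A. Aguirre, A. Soshnikov and J. Sumpter, arXiv:1912.07110.

[6] G. Mastrilli, arXiv:2511.14551. For time series, the approximation by independent exponential variables goes back to P. Whittle, Ark. Mat. **2**, 423 (1953).

[7] R. E. Prange, arXiv:chao-dyn/9605009; E. Bogomolny, arXiv:nlin/0011023; E. Bogomolny and J. P. Keating, J. Phys. A **46**, 305203 (2013).

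[8] F. Haake, M. Kuś, H.-J. Sommers, H. Schomerus and K. Życzkowski, J. Phys. A **29**, 3641 (1996).

[9] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chaps. 1 and 9; E. Seiler and B. Simon, J. Math. Phys. **16**, 2289 (1975).

[10] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955). For its use in deriving operator determinants, see C. A. Tracy and H. Widom, J. Stat. Phys. **92**, 809 (1998).

[11] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Part 1 (AMS, 2005), Chaps. 2 and 6. The Toeplitz determinant divided by $e^{NV_0}$ increases with $N$ to the strong Szegő limit. For $e^V=|\zeta|^{-2}$ it is constant once $N\ge\deg\zeta$.

[12] S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

[13] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1964), Chap. I, Theorem 11.

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.

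[15] R. Balian, Nuovo Cimento B **57**, 183 (1968); I. Csiszár, Ann. Probab. **3**, 146 (1975).
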